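\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[A linear solution of the sewing equation]
{A linear solution of the sewing equation\\ for $N=1$ superspheres with tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barron's theorem that the sewing equation for
$N=1$ superspheres with tubes has a unique normalized formal solution, and
that this solution converges to the uniformizing function whenever the
sewing is defined. We drop the requirement that the unknown maps be
superconformal, which leaves a linear equation. We solve this equation
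formally by a geometric series and analytically by the Fredholm
alternative. Superconformality is then recovered from uniqueness. The proof
does not use the Campbell-Baker-Hausdorff formula, the Fischer-Grauert
Theorem, or any uniformization theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we solve the sewing problem of genus-zero $N=1$
superconformal field theory by linear methods. In that theory, an
interaction of superstrings is represented by a supersphere with punctures
and local coordinates, and interactions are composed by sewing. To identify
the result of a sewing, one must find the uniformizing function from the
sewn surface to the super-Riemann sphere. The two halves of this function
are related by the sewing equation.

Huang \cite{H} solved this equation for ordinary spheres, and Barron
\cite{B1} solved it for superspheres. Her solution is the central result of
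\cite{B1} and underlies the geometric interpretation of vertex operator
superalgebras in \cite{B2}. It can be summarized as follows.

\medskip
{\bf The Sewing Theorem:} The normalized sewing equation has a unique
formal superconformal solution. This solution is described by series
$\Psi_k$, for $k\in\frac12\Z$, which put a product of exponentials of
superderivations into normal order. Whenever the two superspheres can be
sewn, the $\Psi_k$ converge and describe the uniformizing function, which
depends analytically on the scale of the local coordinate.
\medskip

This is Theorem 3.26 of \cite{B1} together with Propositions 3.28, 3.40,
4.19 and 4.20, in the numbering of the arXiv version. We prove all of these
in Theorems \ref{formal} and \ref{analytic} below. The other topics of
\cite{B1}, such as nonzero central charge, are not treated here.

In \cite{B1}, the formal solution is built by a nonlinear induction on four
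indices. Barron, Huang and Lepowsky \cite{BHL} obtained the normal ordering
from a recursion based on the Campbell-Baker-Hausdorff formula.
Ebrahimi-Fard, Guo and Manchon \cite{EGM} shortened this recursion to a
fixed point argument, which is the simplest formal proof known to us.
Neither argument gives convergence. The only proof of convergence that we
know in the super case is Barron's. It follows \cite{H}, starts from the
uniformization theorem of Crane and Rabin \cite{CR}, and applies the
Fischer-Grauert Theorem \cite{FG} to two families of sections of the sewn
supersphere.

Our starting point is that the only nonlinear condition in the problem is
superconformality, and that after a change of normalization this condition
is automatic. The failure of a solution to be superconformal satisfies a
homogeneous equation of the same kind as the sewing equation, and so it
vanishes. The formal solution is therefore given in closed form by a
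geometric series. For convergent coordinates, the same linear problem takes
the form $(1+Z)h=h_0$ with $Z$ compact, and the existence of the
uniformizing function, its analytic dependence on the scale and the
convergence of the $\Psi_k$ follow together. Beyond elementary function
theory we use only the Fredholm alternative: if $Z$ is a compact operator
on a Banach space and $1+Z$ is injective, then $1+Z$ is invertible.

The reduction of ordinary conformal welding to a linear equation is
classical (cf.\ \cite{Ga}, \cite{KNS}). The closest version to ours is that
of Schippers and Staubach \cite{SS}, who solve the welding equation
linearly and prove univalence afterwards, and our operator $Z$ is made of
super versions of the Grunsky operators. Linear equations are also used in
Atkinson's formal factorization (see \cite{EGM}) and in Yamada's sewing
formulas \cite{Y}. Related recent work includes that of Henriques and Tener
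\cite{HT} on welding in holomorphic families and that of Neretin \cite{N},
who represents the gluing of superannuli by affine relations. From \cite{H}
and \cite{B1} we keep the exponential coordinates, the rescaling that makes
scale zero a regular value, and the idea of identifying a Taylor series
with the formal solution by uniqueness. No result of these works is
assumed.

In Section 2, we state the sewing equation and reduce it to a linear
problem. We solve that problem formally in Section 3 and analytically in
Section 4.

\bigskip
\begin{center}{\bf Notational conventions}\end{center}
\smallskip

Superalgebras are supercommutative, unital and over $\C$. The variable $x$
is even and $\varphi$ is odd. The index $k$ runs over $\frac12\Z$, and a
coefficient with index $k$ has the parity of $2k$. A \emph{map} is a pair
$F=(F^0,F^1)$ consisting of an even and an odd function or series in
$(x,\varphi)$. Operators act on maps componentwise, and $\id=(x,\varphi)$.

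We give $x$ weight $1$ and $\varphi$ weight $\frac12$. The phrases ``higher
terms'' and ``lower terms'' refer to weight, in each component separately.
A monomial has negative weight exactly when it contains a negative power of
$x$.

\section{Superconformal maps and the sewing equation}

In Section 2.1, we recall how superconformal series are written as
exponentials. In Section 2.2, we state the sewing equation and change its
normalization.

\subsection{Superconformal maps and superderivations}

Let $D=\partial_\varphi+\varphi\partial_x$, and for a map $F$ let
\[\Omega(F)=DF^0-F^1DF^1 .\]
A map with $DF^1\ne0$ is \emph{superconformal} if $\Omega(F)=0$. For
superconformal $\Phi$, the chain rule reads
$D(f\circ\Phi)=D\Phi^1\cdot(Df)\circ\Phi$. Hence for every map $F$,
\begin{equation}\label{chain}
\Omega(F\circ\Phi)=D\Phi^1\cdot\Omega(F)\circ\Phi .
\end{equation}
The scalings, the shifts and the inversion
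\[\sigma_b=(b^2x,b\varphi),\qquad
s_{(z,\theta)}=(x-z-\varphi\theta,\varphi-\theta),\qquad
I=(1/x,i\varphi/x)\]
are superconformal. If $F$ is a superconformal power series with $F(0)=0$,
the terms of weights $0$ and $\frac12$ in $\Omega(F)=0$ show that for some
$b$,
\begin{equation}\label{leading}
F=\sigma_b+\text{higher terms}.
\end{equation}

We use one letter for the Neveu-Schwarz superderivations $L_n$ and
$G_{n-1/2}$, $n\in\Z$:
\[J_n=-\Bigl(x^{n+1}\partial_x+\frac{n+1}2x^n\varphi\partial_\varphi\Bigr),
\qquad J_{n-\frac12}=-x^n(\partial_\varphi-\varphi\partial_x).\]
Thus $J_k$ raises weight by $k$. If $T=\sum_{k>0}c_kJ_k$ or
$T=\sum_{k<0}c_kJ_k$, then $T$ is an even derivation of the Laurent series
in $x$ or $x^{-1}$, respectively. So $e^T$ is a continuous automorphism,
and $e^Tf=f\circ(e^T\id)$. The next proposition, and the commutator used in
its proof, are from \cite{B1}.

\begin{prop}\label{exp}
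Over any superalgebra, $T\mapsto e^T\id$ is a bijection from the sums
$T=\sum_{k>0}c_kJ_k$ to the superconformal series of the form
$\id+\text{higher terms}$. Each $c_k$ is a universal polynomial in the
coefficients of $e^T\id$. The same holds for $k<0$ and lower terms.
\end{prop}

\begin{proof}
The linearization of $\Omega=0$ at $\id$ in the direction $(\xi,\eta)$ is
\begin{equation}\label{linearized}
D\xi=\eta+\varphi D\eta .
\end{equation}
A map of weights $(k+1,k+\frac12)$ has the form
$(\alpha x^{k+1},\beta\varphi x^k)$ if $k\in\Z$, and
$(\varphi\alpha x^n,\beta x^n)$ if $k=n-\frac12$. For these maps
\eqref{linearized} says $(k+1)\alpha=2\beta$ and $\alpha=\beta$,
respectively. Its solutions of these weights are thus exactly the maps
$cJ_k\id$.

In particular $T\id$ satisfies \eqref{linearized}. Evaluating on $x$ and
$\varphi$, we get $[D,T]=\lambda D$ with $\lambda=DT\varphi$, and hence
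$De^T=e^{T+\lambda}D$. By the Leibniz rule,
$e^{T+\lambda}f=e^Tf\cdot e^{T+\lambda}1$. Therefore
$De^Tx=e^{T+\lambda}\varphi=e^T\varphi\cdot De^T\varphi$, and $e^T\id$ is
superconformal.

Now let $F=\id+\text{higher terms}$ be superconformal, and suppose that
$F-e^T\id$ has no terms of weights below $(k+1,k+\frac12)$. Its part of
these weights satisfies \eqref{linearized}, so it equals $cJ_k\id$ for a
unique $c$. Adding $cJ_k$ to $T$ changes $e^T\id$ by $cJ_k\id$ plus higher
terms. This determines $c_{1/2},c_1,\dots$ successively, as polynomials in
the coefficients of $F$. For $k<0$, reverse the order of the weights.
\end{proof}

\subsection{The sewing equation and a linear problem}

Given coefficients $A_k,B_k$ for $k>0$ and an even parameter $q$, let
\[X=-\sum_{k>0}A_kJ_k,\qquad Y=-\sum_{k>0}q^{2k}B_kJ_{-k},\qquad
H=e^X\id,\qquad K_q=e^Y\id .\]
The coefficient of $q^n$ in $K_q$ is a pair of Laurent monomials. Moreover
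$K_0=\id$, and $K_q=\sigma_q\circ K_1\circ\sigma_q^{-1}$ for invertible $q$.

Suppose a puncture of one supersphere, moved to $0$ by a shift, is sewn to
the puncture at $\infty$ of another. The local coordinates at these
punctures are $H^{(1)}=\sigma_q^{-1}\circ H$ and $H^{(2)}=I\circ K_1^{-1}$.
In the notation of \cite{B1}, $q=\alpha_0^{-1/2}$, and the odd $A_k,B_k$
are $\mathcal M_k,\mathcal N_k$. The two halves of the uniformizing
function must satisfy
\[F^{(1)}=F^{(2)}\circ(H^{(2)})^{-1}\circ I\circ H^{(1)} .\]
In terms of $F_-=F^{(1)}$ and $F_+=F^{(2)}\circ\sigma_q^{-1}$, this
\emph{sewing equation} becomes
\begin{equation}\label{sewing}
F_-=F_+\circ K_q\circ H,
\end{equation}
which also makes sense at $q=0$. The \emph{normalization conditions} are
that $F_-$ fix $\infty$, with $\partial_\varphi F_-^1\to1$ there, and that
$F_+$ fix $0$. Composition with $I$ reverses weights, so by
\eqref{leading} applied to $I^{-1}\circ F_-\circ I$, these conditions say
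that
\begin{equation}\label{normal}
F_-=\id+\text{lower terms},\qquad F_+\text{ is a power series with }F_+(0)=0 .
\end{equation}

For $p\in\{0,x,\varphi\}$, the \emph{linear problem} asks for two functions
$u,w$ such that
\begin{equation}\label{linear}
u=w\circ K_q\circ H,\qquad
\text{$u-p$ has only negative powers of $x$},\qquad
\text{$w$ is a power series}.
\end{equation}
For analytic functions, these conditions refer to the expansion of $u$ at
$\infty$ and that of $w$ at $0$. We say that a pair of maps $(U,W)$ solves
the linear problem for $p=\id$ if its components solve it for $p=x$ and
$p=\varphi$. The following holds both formally and analytically.

\begin{prop}\label{shift}
The superconformal solutions of \eqref{sewing} and \eqref{normal} are
exactly the pairs
\begin{equation}\label{fromUW}
F_-=s_{W(0)}\circ U,\qquad F_+=s_{W(0)}\circ W,
\end{equation}
where $U$ and $W$ are superconformal and solve the linear problem for
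$p=\id$.
\end{prop}

\begin{proof}
A shift has the form $\id+\text{lower terms}$, and composing both unknowns
with it on the left preserves \eqref{sewing}. So the pairs \eqref{fromUW}
are normalized solutions. Conversely, for a normalized solution we have
$F_-=(x+z+\varphi\theta',\varphi+\theta)$ up to terms of negative weight.
The weight zero part of $\Omega(F_-)=0$ gives $\theta'=\theta$. Hence
$U=s_{(z,\theta)}\circ F_-$ and $W=s_{(z,\theta)}\circ F_+$ solve the
linear problem. The inverse of $s_{(z,\theta)}$ is a shift taking $W(0)$ to
$0$, so it is $s_{W(0)}$.
\end{proof}

\section{A formal solution of the sewing equation}

In this section, we solve the linear problem by a geometric series, show
that the solution is superconformal, and read off the series $\Psi_k$.

Let $R$ be a superalgebra containing the $A_k$ and $B_k$, and let
$V=R((x))[\varphi][[q]]$. Write $V=V_-\oplus V_+$ according to negative and
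nonnegative powers of $x$, and let $P$ be the projection onto $V_+$. The
operators $e^X$ and $e^Y$ act on $V$, and $e^Xe^Yw=w\circ K_q\circ H$. We
have $e^XV_+=V_+$ and $e^Y\equiv1$ modulo $q$.

\begin{prop}\label{geometric}
Let $g,g_0$ be $\C[[q]]$-linear operators on $V$ such that $g\equiv g_0$
modulo $q$ and $g_0$ maps $V_+$ bijectively onto itself. For each
$p\in V_+$, there is a unique $w\in V_+$ with $gw\in p+V_-$, namely
\[w=\sum_{n\ge0}\bigl(g_0^{-1}P(g_0-g)\bigr)^ng_0^{-1}p .\]
\end{prop}

\begin{proof}
The condition $Pgw=p$ is equivalent to
$\bigl(1-g_0^{-1}P(g_0-g)\bigr)w=g_0^{-1}p$, and $g_0-g$ is divisible by $q$.
\end{proof}

Taking $g=e^Xe^Y$ and $g_0=e^X$, we see that the linear problem has a
unique solution in $V$. For $p=\id$ it is
\begin{equation}\label{closed}
W=\sum_{n\ge0}\bigl(e^{-X}Pe^X(1-e^Y)\bigr)^ne^{-X}\id,\qquad U=e^Xe^YW .
\end{equation}

\begin{thm}\label{formal}
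Let the $A_k$ and $B_k$ be independent formal variables.

{\rm(i)} Equations \eqref{sewing} and \eqref{normal} have a unique
superconformal solution $(F_-,F_+)$ with components in
$\C[q^{\pm1}][x^{\pm1},\varphi][[A,B]]$. It is given by \eqref{fromUW} and
\eqref{closed}, and it satisfies the boundary conditions
\[(F_-,F_+)\big|_{A=0}=(K_q,\id),\qquad (F_-,F_+)\big|_{B=0}=(\id,H^{-1}).\]

{\rm(ii)} There are unique series $\Psi_k\in\C[A,B][[q]]$, vanishing at
$A=B=0$, such that with $\Psi_\pm=\sum_{k>0}\Psi_{\pm k}J_{\pm k}$,
\begin{equation}\label{Psi}
F_-=e^{\Psi_-}\id,\qquad F_+=e^{-2\Psi_0J_0}e^{-\Psi_+}\id .
\end{equation}
They also lie in $\C[q][[A,B]]$, and they satisfy
\begin{gather}
e^Xe^Y=e^{\Psi_-}e^{\Psi_+}e^{2\Psi_0J_0},\label{order}\\
\Psi_-+2\Psi_0J_0+\Psi_+=X+Y+[X,Y]+\cdots,\label{second}
\end{gather}
where each omitted term has degree at least one in the $A_k$, at least one
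in the $B_k$, and at least three in all.
\end{thm}

\begin{proof}
(i) Take $R=\C[A,B]$, define $U,W$ by \eqref{closed}, and let
$\Phi=K_q\circ H$. Write $U=(x+\xi,\varphi+\eta)$ with $\xi,\eta\in V_-$.
By \eqref{chain},
\[D\Phi^1\cdot e^Xe^Y\Omega(W)=\Omega(U)
=D\xi-\eta-\varphi D\eta-\eta D\eta\in V_- ,\]
while $\Omega(W)\in V_+$. Since $DH^1$ is a unit of $V_+$, Proposition
\ref{geometric} applies with $g=D\Phi^1\cdot e^Xe^Y$, $g_0=DH^1\cdot e^X$
and $p=0$. It gives $\Omega(W)=0$, and hence $\Omega(U)=0$. By Proposition
\ref{shift}, \eqref{fromUW} is the unique normalized superconformal
solution in $V$. This argument works over any $R$, so the boundary
conditions follow from uniqueness.

Give $A_k$, $B_k$ and $q$ the weights $-k$, $k$ and $0$. Then $X$, $Y$ and
$P$ preserve total weight, so the components of $F_\pm$ are homogeneous of
total weights $1$ and $\frac12$. Furthermore, $q$ and the $B_k$ enter only
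through the products $q^{2k}B_k$. In each component, the coefficient of a
monomial in $A,B$ is therefore a single monomial in $q,x,\varphi$. Thus
$F_\pm$ lie in the algebra named in (i). For uniqueness in that algebra, it
suffices by Proposition \ref{shift} to consider a solution of
\eqref{linear} with $p=0$. Its terms of least degree in $A,B$ satisfy
$u=w$, and so they vanish.

(ii) By \eqref{leading}, $F_+=\sigma_b+\text{higher terms}$. Since
$F_+\equiv H^{-1}$ modulo $q$, we have $b\equiv1$ modulo $q$. The operator
$e^{-2\Psi_0J_0}$ is composition with $\sigma_{\exp\Psi_0}$, so we must
take $\Psi_0=\log b$. Proposition \ref{exp}, applied over $R[[q]]$ to $F_-$
and $F_+\circ\sigma_b^{-1}$, gives the remaining $\Psi_k$ uniquely.

By construction, $\Psi_k$ is a series in the $A_j$ and $q^{2j}B_j$ of
weight $-k$. Hence it lies in $\C[q][[A,B]]$, and $q^{2k}$ divides
$\Psi_{-k}$ for $k>0$, so that $e^{\Psi_-}$ acts on $V$. By
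\eqref{sewing}, the continuous automorphisms $e^{\Psi_-}$ and
$e^Xe^Ye^{-2\Psi_0J_0}e^{-\Psi_+}$ agree on $x$ and $\varphi$. They are
therefore equal, which is \eqref{order}.

By the boundary conditions, the left-hand side of \eqref{second} is $Y$ at
$A=0$ and $X$ at $B=0$. Let $\Theta$ be its part that is bilinear in $A$
and $B$. The bilinear part of \eqref{order} reads $XY=YX+\Theta$, which
proves \eqref{second}.
\end{proof}

\begin{rema}
The formulas of \cite{B1} are recovered as follows. Her formal series are
$\bar F^{(1)}=F_-$ and $\bar F^{(2)}=F_+\circ\sigma_q$, and her normal
ordering identity is \eqref{order} multiplied on the right by $q^{2J_0}$.
By \eqref{second}, the bilinear part of $F_--F_+$ is $[X,Y]\id$. If $X\id$
and $Y\id$ equal $(f,\mu)$ and $(g,\nu)$ at $\varphi=0$, then
\[[X,Y]\id\big|_{\varphi=0}=\bigl(fg'-gf'+2\mu\nu,\;
f\nu'-\tfrac12\nu f'+\tfrac12\mu g'-g\mu'\bigr).\]
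The nonpositive powers of $x$ here belong to $F_-$, and the positive powers
belong to $-F_+$. These are the second-order terms listed in
\cite[Theorem 3.26]{B1}.\footnote{In the formula for $\bar F^{(2)}$ given
there, $g_{\mathcal M}(x)g_{\mathcal N}(\alpha_0x)$ should read
$g_{\mathcal M}(\alpha_0^{-1}x)g_{\mathcal N}(x)$.}
\end{rema}

\section{An analytic solution of the sewing equation}

In Section 4.1, we describe the sewn surface. In Section 4.2, we solve the
linear problem on it, holomorphically in $q$. In Section 4.3, we compare
this solution with the formal one and deduce convergence.

\subsection{The sewn surface}

Let the $A_k$ and $B_k$ now lie in a Grassmann algebra $\Lambda$. As in
\cite{B1}, analyticity and convergence are understood separately for the
coefficient of each monomial in the generators of $\Lambda$. We may thus
set all but finitely many generators equal to zero; the solutions so
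obtained are compatible because they are unique. So we assume that
$\Lambda$ is finite-dimensional.

For open $N\subset\C$, let $\OO(N)$ be the space of functions
$f_0(x)+\varphi f_1(x)$ with $f_0,f_1:N\to\Lambda$ holomorphic, with the
topology of locally uniform convergence. Modulo the generators of
$\Lambda$, a superconformal map $F$ with components in $\OO(N)$ has the
form $(f,\varphi\sqrt{f'})$. We call $f$ the \emph{body} of $F$.
Composition with $F$ is defined by the finite Taylor expansion about $f$.
We call $F$ an \emph{embedding} if $f$ is injective. In that case
$(f,\varphi\sqrt{f'})$ is invertible and the rest of $F$ is nilpotent. A
finite iteration then gives an inverse $F^{-1}$ on $f(N)$, which is
holomorphic in any parameter in which $F$ is holomorphic.

Suppose that two superspheres can be sewn along the local coordinates
$\sigma_a\circ H$ and $I\circ K_1^{-1}$. In \cite{B1}, the scale $a$ is
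deformed to $t^{-1/2}a$, so that $q=t^{1/2}a^{-1}$. Since \eqref{sewing}
involves only the products $q^{2k}B_k$, we absorb $a^{-2k}$ into $B_k$.
Thus we may take $a=1$, and $q=t^{1/2}$ is a complex variable.

By the definition of sewing, the images of the two coordinate charts
contain closed discs of reciprocal radii, whose preimages contain no other
punctures. Hence there are radii $0<r_2<r_1$ such that
\begin{equation}\label{sewable}
\begin{gathered}
\text{$E=H^{-1}$ converges to an embedding of $\{|x|<r_1\}$, and}\\
\text{$K_1$ converges to an embedding of $\{|x|>r_2\}$ whose body omits $0$.}
\end{gathered}
\end{equation}
This is all that we use.\footnote{If the second supersphere has no incoming
tube, then $0$ is not a puncture. The requirement that $0$ be omitted is
still part of the sewing criterion in \cite[Proposition 4.16]{B1}, where it
gives meaning to the condition $F^{(2)}(0)=0$.}

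Let $\DD=\{q\in\C:|q|^2<r_1/r_2\}$, a disc of radius greater than one. For
$q\in\DD$, including $q=0$, the map $K_q$ is an embedding of
$\{|x|>|q|^2r_2\}$, and it is holomorphic in $(q,x)$. Let $\epsilon$ and
$\kappa_q$ be the bodies of $E$ and $K_q$, and put
\begin{gather*}
N_q=\{|q|^2r_2<|x|<r_1\},\\
\Sigma_q^-=(\C\cup\{\infty\})\smallsetminus\epsilon(\{|x|\le|q|^2r_2\}),
\qquad
\Sigma_q^+=\C\smallsetminus\kappa_q(\{|x|\ge r_1\}).
\end{gather*}
The domains $\Sigma_q^\pm$ are simply connected, $0\in\Sigma_q^+$, and the
sets $\{(q,x):x\in\Sigma_q^\pm\}$ are open and connected. Identifying
$\epsilon(x)$ with $\kappa_q(x)$ for $x\in N_q$ glues $\Sigma_q^-$ and
$\Sigma_q^+$ into a compact connected Riemann surface $\Sigma_q$. It is the
body of the sewn supersphere, whose transition map is $K_q\circ E^{-1}$.

\subsection{The linear problem via the Fredholm alternative}

In this setting, the linear problem asks for
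$u\in\OO(\Sigma_q^-\smallsetminus\{\infty\})$ and $w\in\OO(\Sigma_q^+)$
such that
\begin{equation}\label{anlinear}
u\circ E=w\circ K_q\ \text{ on }N_q,\qquad
u-p\ \text{ vanishes at }\infty .
\end{equation}

\begin{prop}\label{kernel}
For $q\in\DD$ and $p=0$, the only solution of \eqref{anlinear} is $u=w=0$.
\end{prop}

\begin{proof}
In a nonzero solution, the coefficient of a shortest Grassmann monomial
that occurs is a nonzero solution of the problem reduced modulo the
generators. So we may assume $\Lambda=\C$. Write $u=u_0+\varphi u_1$ and
$w=w_0+\varphi w_1$. Then
\[u_0\circ\epsilon=w_0\circ\kappa_q,\qquad
(u_1\circ\epsilon)\sqrt{\epsilon'}=(w_1\circ\kappa_q)\sqrt{\kappa_q'} .\]
Thus $u_0$ and $w_0$ define a holomorphic function on $\Sigma_q$. It is
constant by compactness, and it vanishes at $\infty$. Likewise $u_1^2\,dx$
and $w_1^2\,dx$ define a one-form on $\Sigma_q$, which is holomorphic at
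$\infty$ because $u_1^2=O(x^{-2})$. Its primitives on $\Sigma_q^-$ and
$\Sigma_q^+$ differ by a constant on the connected overlap. So the form is
the differential of a holomorphic function on $\Sigma_q$, and hence is
zero.
\end{proof}

\begin{prop}\label{fredholm}
For $q\in\DD$ and $p\in\{x,\varphi\}$, the problem \eqref{anlinear} has a
unique solution, and $u$ and $w$ are holomorphic in $(q,x)$.
\end{prop}

\begin{proof}
A function $f$ on an annulus, or on its image under $\epsilon$ or
$\kappa_q$, splits uniquely as $C_+f+C_-f$, where $C_+f$ extends
holomorphically to the inside, and $C_-f$ extends to the outside and
vanishes at $\infty$. The projections $C_\pm$ are given by Cauchy
integrals, applied to each coefficient, and they commute with restriction
to a smaller concentric annulus.

Work near a given point of $\DD$, and fix an annulus $N=\{\rho<|x|<r\}$
whose closure lies in $N_q$ for all $q$ under consideration. For
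$h\in\OO(N)$, let
\[\Pi_+h=\bigl(C_+(h\circ E^{-1})\bigr)\circ E,\qquad
\Pi_-h=\bigl(C_-(h\circ K_q^{-1})\bigr)\circ K_q .\]
The embedding $E$ is defined on the whole inside of $N$. The embedding
$K_q$ is defined on the whole outside, and composition with $K_q^{\pm1}$
preserves vanishing at $\infty$ because $K_q=\id+\text{lower terms}$.
Therefore $\Pi_\pm$ is a projection with the same range as $C_\pm$.

We take $h=u\circ E=w\circ K_q$ as the unknown. The conditions on $u$ and
$w$ are $C_+u=p$ and $C_-w=0$, that is, $\Pi_+h=p\circ E$ and $\Pi_-h=0$.
Since the two ranges are complementary, these are equivalent to
$(\Pi_++\Pi_-)h=p\circ E$. Since $\Pi_\pm C_\pm=C_\pm$, this equation is
\begin{equation}\label{Z}
(1+Z_q)h=p\circ E,\qquad Z_q=\Pi_+C_-+\Pi_-C_+ .
\end{equation}

The operator $Z_q$ enlarges domains. Indeed, $C_-h$ is holomorphic on
$\{\rho<|x|<r_1\}$, so $\Pi_+C_-h$ can be computed on this larger annulus
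and is holomorphic for $|x|<r_1$. In the same way, $\Pi_-C_+h$ is
holomorphic for $|x|>|q|^2r_2$. Thus $Z_q$ maps $\OO(N)$ continuously into
$\OO(N_q)$. In particular, every solution $h=p\circ E-Z_qh$ of \eqref{Z}
extends to $N_q$, so \eqref{Z} is equivalent to \eqref{anlinear}. Moreover,
$Z_qh$ is holomorphic in $(q,x)$, because the contours of the Cauchy
integrals can be kept fixed when $q$ varies slightly.

Let $\mathcal B$ be the Banach space of bounded elements of $\OO(N)$, with
the supremum norm. On $\mathcal B$, the operator $Z_q$ is compact by
Montel's theorem, and it is holomorphic in $q$ by Cauchy's estimates. By
Proposition \ref{kernel}, $1+Z_q$ is injective. It is therefore invertible,
and $h=(1+Z_q)^{-1}(p\circ E)$ is holomorphic in $q$. Cauchy's formula now
shows that $u=p+C_-(h\circ E^{-1})$ and $w=C_+(h\circ K_q^{-1})$ are
holomorphic in $(q,x)$.
\end{proof}

\subsection{The uniformizing function and convergence}

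\begin{thm}\label{analytic}
Assume \eqref{sewable}.

{\rm(i)} For each $q\in\DD$, equations \eqref{sewing} and \eqref{normal}
have a unique solution by superconformal maps $F_\pm$ on $\Sigma_q^\pm$.
These maps form a superconformal isomorphism from the sewn supersphere onto
the super-Riemann sphere.

{\rm(ii)} The maps $F_\pm$ are holomorphic in $(q,x)$, and their Taylor
series at $q=0$ are the series of Theorem \ref{formal} evaluated at the
given $A_k,B_k$. In particular, $F^{(1)}=F_-$ and
$F^{(2)}=F_+\circ\sigma_q$ are holomorphic at $q=0$, where the even and odd
components of $F^{(2)}$ have zeros of orders two and one, respectively.

{\rm(iii)} Each $\Psi_k$, evaluated at the given coefficients, converges
absolutely for $q\in\DD$, and in particular for $|q|\le1$. The sums give
the expansions of $F_\pm$ by \eqref{Psi}.
\end{thm}

\begin{proof}
Let $(U,W)$ be the solution for $p=\id$ given by Proposition
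\ref{fredholm}, and let $\sum U_nq^n$ and $\sum W_nq^n$ be its Taylor
series at $q=0$. Each $W_n$ is holomorphic on $\Sigma_0^+=\{|x|<r_1\}$. The
maps $U_0-\id$ and $U_n$, for $n>0$, are holomorphic on
$\C\smallsetminus\{0\}$ and vanish at $\infty$. Now differentiate
$U=W\circ K_q\circ H$ at $q=0$, for $x$ in a punctured neighborhood of
zero. Recall that $K_0=\id$ and that the Taylor coefficients of $K_q$ are
Laurent monomials. The chain rule thus expresses $U_n$ as a finite sum of
terms meromorphic at zero, and this sum is the coefficient of $q^n$ in the
formal composition. Hence the two Taylor series lie in $V$, for
$R=\Lambda$, and solve the formal linear problem. By Proposition
\ref{geometric}, they are the series \eqref{closed}.

By the proof of Theorem \ref{formal}, $\Omega(W)$ then has zero Taylor
series at $(q,x)=(0,0)$, so it vanishes identically. By \eqref{chain},
$\Omega(U)$ vanishes on $\epsilon(N_q)$, and hence everywhere. Proposition
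\ref{shift} now gives the existence and uniqueness of $F_\pm$. Since
$0\in\Sigma_q^+$ for all $q\in\DD$, formula \eqref{fromUW} shows that
$F_\pm$ are holomorphic in $(q,x)$ and have the stated Taylor series.

The bodies of $F_\pm$ form a meromorphic function on $\Sigma_q$ whose only
pole is a simple pole at $\infty$. This function has degree one, so it is a
bijection onto $\C\cup\{\infty\}$. Thus $F_\pm$ are embeddings. In the
chart at $\infty$, the map $F_-$ is
$I^{-1}\circ F_-\circ I=\id+\text{higher terms}$, which is invertible near
zero. This proves (i).

Write $F_+=\sigma_{b(q)}+\text{higher terms}$. Since $b(0)=1$, we have
\[F_+\circ\sigma_q=\bigl(q^2x+O(q^3),\;q\varphi+O(q^2)\bigr),\]
which completes the proof of (ii).

Finally, $b(q)$ is invertible for every $q\in\DD$ because $F_+$ is an
embedding. So $b^{-1}$ and the branch of $\log b$ vanishing at $q=0$ are
holomorphic on the disc $\DD$. The coefficients of $F_-$ at $\infty$ and of
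$F_+$ at $0$ are also holomorphic on $\DD$. Now $\Psi_0=\log b$, and by
Proposition \ref{exp} every other $\Psi_k$ is a universal polynomial in
$b^{-1}$ and these coefficients. The numbers $\Psi_k(q)$ defined by
\eqref{Psi} from the analytic maps $F_\pm$ are therefore holomorphic on
$\DD$. By (ii), their Taylor series are the formal series $\Psi_k$. This
proves (iii).
\end{proof}

\end{document}
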